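# On local CR-maps between group orbits in compact Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification (2020):* 17C50, 32H40, 32M15, 32V25.

## 1. Introduction

Every nonconstant continuous CR-map from a domain in the unit sphere of $\mathbb C^n$, $n\ge2$, into the same sphere comes from an automorphism of the ball [1], [18]. We ask what remains true when the sphere is replaced by an orbit $S$ of a real form $G$ of $\mathrm{Aut}(Z)^0$ in a compact Hermitian symmetric space $Z$. Kaup and Zaitsev [13] settled the case of maps that are *invertible* and *real-analytic*: if $S$ is minimal and holomorphically nondegenerate, these extend to automorphisms of $Z$. For simple $G$ we remove both assumptions on the map.

Two kinds of new maps appear. The first is visible on the tube over the future light cone in $\mathbb C^3$. This hypersurface is foliated by complex half planes, and every CR-function with values in a half plane gives a CR-map into a leaf. We call a map *null* if it locally takes values in a complex-analytic subset of the target. The second kind needs higher codimension. Consider the complex symmetric $3\times3$-matrices whose real part is positive semidefinite of rank one. Replacing the last row and column by zero maps a dense open part of this tube into the tube, and this map is neither null nor invertible.

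Our main result, Theorem 5.1, shows that the general situation is the same. For self-maps it reads as follows.

*Let $G$ be simple and let $S$ be neither open nor totally real. Then every continuous CR-map from a domain in $S$ into $S$ is null or has the form $g'\circ A\circ g$, where $g,g'\in G$ and $A$ is linear in a fixed affine chart of $Z$.*

Thus all non-null maps are rational, and for hypersurfaces they are automorphisms. The theorem also covers maps into a second orbit for which two integers $\kappa,\ell$, read off from the Levi form, are not larger. For the tube manifolds of [13] we list the maps explicitly in Theorem 7.1. The examples in Section 7 show that neither inequality can be relaxed by one and that $G$ has to be simple. They also show that the theorem fails for general flag manifolds with second Betti number one.

The nondegeneracy results of [13] were extended to flag manifolds in [8] and [2]. Further extension theorems for invertible maps are in [20], [17], [11]. Maps that need not be invertible have been studied for hyperquadrics [4] and for Shilov boundaries of type I domains [14], [9]. Closest to our subject is [15], which classifies smooth CR-maps between Levi degenerate boundary orbits of type I domains under a transversality assumption. These papers allow larger Levi ranks in the target than we do. Regularity of maps into boundaries of symmetric domains is obtained in [10] from finitely many derivatives. Here no differentiability or transversality is assumed, the Levi form may be indefinite, and the exceptional spaces are included.

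The proof cuts source and target down to hypersurfaces, where the theorem of [13] applies, and reassembles the map along lines. The use of lines follows [12], and the regularity proof uses Pinchuk's scaling method.

## 2. Preliminaries

CR-manifolds are real-analytic generic submanifolds of complex manifolds. For minimality and finite nondegeneracy see [3]. A continuous map is CR if its local components satisfy the tangential Cauchy–Riemann equations as distributions. We use the following known results.

**(A)** Continuous CR-functions are locally uniform limits of polynomials. On a connected minimal manifold they are determined by their restriction to any nonempty open set [3].

**(B)** They extend holomorphically near every point at which the values of the Levi form have the whole normal space as convex hull. On a hypersurface they extend, continuously up to the boundary, to the side given by any nonzero Levi eigenvalue [6].

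**(C)** Smooth CR-diffeomorphisms between minimal, finitely nondegenerate CR-manifolds are real-analytic [5], [3].

**(D)** The theorem on spheres stated at the beginning of the introduction [1], [18].

**(E)** (Bernstein, see [19].) Let a function on a real cube extend holomorphically in each variable separately, to a fixed neighbourhood of the edge and with a fixed bound. Then it extends holomorphically to a complex neighbourhood of the centre. This neighbourhood and a bound on it depend only on the given data.

**(F)** ([13], Theorem 4.5 and Corollary 4.6.) Let $S\subset Z$, $S'\subset Z'$ be minimal, finitely nondegenerate real form orbits in compact Hermitian symmetric spaces. Every real-analytic CR-equivalence between domains in $S$ and $S'$ extends to a biholomorphic map $Z\to Z'$ sending $S$ onto $S'$. The group $\mathrm{Aut}(S)$ has finitely many components, and its identity component is the real form.

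**2.1 Definition.** A continuous CR-map $f:U\to S'$ is *null* if every point has a neighbourhood that is mapped into a local complex-analytic set contained in $S'$.

Let $f$ be real-analytic, extended holomorphically, and let $\varrho'(x',\bar x')=0$ define $S'$. Then $f$ is null if and only if $\varrho'(f(x),\overline{f(y)})\equiv0$ locally. Necessity follows by polarization. For sufficiency put
$$W_1=\{x':\varrho'(x',\overline{f(y)})=0\ \text{for all }y\},\qquad W=\{x'\in W_1:\varrho'(x',\bar y')=0\ \text{for all }y'\in W_1\}.$$
Then $W$ is analytic, lies in $S'$ and contains the image of $f$.

Next we recall standard facts on an irreducible compact Hermitian symmetric space $X$ with base point $o$, compare [16]. The Lie algebra of $L=\mathrm{Aut}(X)^0$ splits as $\mathfrak l=E\oplus\mathfrak l_0\oplus E^*$ according to the eigenvalues $1,0,-1$ of an *Euler element*, and $\mathfrak l_0\oplus E^*$ is the isotropy algebra. In the chart $E\subset X$ given by $x\mapsto\exp(x)o$, the group $\exp E$ acts by translations. The connected group $L_0$ of $\mathfrak l_0$ acts linearly and irreducibly, and $a\in E^*$ acts as the vector field $\frac12[x,[x,a]]$. Every biholomorphic map between two such spaces that respects origins has the form $A\circ\exp(a)$ with $A$ linear.

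Every element of $E$ or $E^*$ is $L_0$-conjugate to a sum of root vectors for strongly orthogonal long roots. The conjugates of a single such vector form the cones $\mathcal C\subset E$ and $\mathcal C^*\subset E^*$ of *rank one* elements. These are the orbits of highest weight vectors, and they define $L$-invariant cone fields on $X$. An element $u\neq0$ lies in $\mathcal C$ if and only if $[u,[u,E^*]]\subset\mathbb Cu$. We pair $E^*$ with $E$ by the multiple of the Killing form for which $\frac12[u,[u,a]]=a(u)u$ on $\mathcal C$. Then
$$\exp(a)(su)=\frac{s}{1-a(u)s}\,u\qquad(u\in\mathcal C).\tag{2.2}$$

## 3. Incidences and their cores

Complexification turns real form orbits into objects of the following kind.

**3.1 Definition.** Let $X^+,X^-$ be irreducible compact Hermitian symmetric spaces with the same group $L$. An *incidence* is a non-open $L$-orbit $\mathcal O\subset X^+\times X^-$ whose points $(x,y)$ satisfy $L_x\ne L_y$. Its slices for fixed $x$ or fixed $y$ are the *Segre varieties*.

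Fix a base point of $\mathcal O$. The two isotropy algebras share a Cartan subalgebra, so there are commuting Euler elements $\delta^+\ne\delta^-$. Let $\mathfrak l^{i,j}$ be their joint eigenspaces, and let $\mathfrak l^k$ be the eigenspaces of $\delta=\delta^++\delta^-$. The charts are $E^\pm=K^\pm\oplus H^\pm\oplus N$, where
$$K^+=\mathfrak l^{1,-1},\quad K^-=\mathfrak l^{-1,1},\quad H^+=\mathfrak l^{1,0},\quad H^-=\mathfrak l^{0,1},\quad N=\mathfrak l^{1,1}.$$
Here $N\neq0$ is the normal space of $\mathcal O$. We write $x=(t,z,w)\in E^+$ and $y=(\tau,\zeta,\omega)\in E^-$. The symbols $E,L_0,\mathcal C$ refer to $X^+$.

Put $N^*=\mathfrak l^{-2}$ and $\mathfrak n=\mathfrak l^1\oplus N$. Let $B$ be the connected group of $[N,N^*]\subset\mathfrak l^{0,0}$. For degree reasons $K^\pm$ commutes with $N$ and $N^*$, hence with $B$.

The group of $\mathfrak l^0$ moves the base point to every small $(t,\tau)\in K^+\times K^-$. The element $\exp(z_0+\zeta_0+w_0)\in\exp\mathfrak n$ acts affinely on both charts and sends this point to the one with
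$$z=z_0+[\zeta_0,t],\quad w=w_0+\tfrac12[\zeta_0,z],\qquad \zeta=\zeta_0+[z_0,\tau],\quad\omega=w_0+\tfrac12[z_0,\zeta].$$
Eliminating $z_0,\zeta_0,w_0$ gives an $(\exp\mathfrak n)$-invariant local defining function of $\mathcal O$,
$$\varrho=w-\omega-\Phi(t,z,\tau,\zeta),\qquad \Phi(t,z,0,\zeta)=[\zeta,z]-\tfrac12[\zeta,[\zeta,t]].\tag{3.2}$$
The function $\Phi$ is homogeneous quadratic in $(z,\zeta)$.

**3.3 Lemma.** (i) *$N=[H^+,H^-]$ is the centralizer of $\mathfrak l^1$, and $B$ acts irreducibly on $N$.*

(ii) *If $w-[\zeta,z]+\frac12[\zeta,[\zeta,t]]=0$ for all $\zeta\in H^-$, then $(t,z,w)=0$.*

*Proof.* The algebra $\mathfrak s=N\oplus[N,N^*]\oplus N^*$ is an ideal of the reductive algebra $\mathfrak l^2\oplus\mathfrak l^0\oplus\mathfrak l^{-2}$. If $\mathfrak l^1=0$, then $\mathfrak s=\mathfrak l$ and $\delta^+=\delta^-$, which is excluded. Choose simple roots of nonnegative $\delta$-degree. One of them has degree $1$, and the highest root has degree $2$, so none has degree $2$. Hence $\mathfrak l^1$ generates $\mathfrak n$.

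The $\mathfrak n$-invariants in the irreducible module $\mathfrak l$ form an irreducible $\mathfrak l^0$-module. It contains $N$ and so equals $N$. The ideal complementary to $\mathfrak s$ acts trivially on $N$. This proves (i).

By (i), no nonzero element of $K^+\oplus H^+$ commutes with $H^-$. For (ii), separate the degrees in $\zeta$, polarize, and apply this once to $z$ and twice to $t$. ∎

The lemma also holds with the signs $\pm$ exchanged and for the opposite grading.

By a *triple* we mean an $\mathfrak{sl}_2$-triple $(v,h,\xi)$ with $v\in N$, $\xi\in N^*$ that is $B$-conjugate to the one of the highest root. Then $v\in\mathcal C$ and $\xi\in\mathcal C^*$. For any $\xi\in N^*$ put $\Lambda_\xi(z,\zeta)=\xi([\zeta,z])$ on $H^+\times H^-$. Define
$$\kappa=\dim K^\pm,\qquad \ell=\operatorname{rank}\Lambda_\xi\ \text{ for }\xi\text{ in a triple}.$$
Lemma 3.3 gives $\ell\ge1$.

**3.4 Lemma.** *For $0\ne\xi\in N^*$ we have $\operatorname{rank}\Lambda_\xi\ge\ell$, with equality if and only if $\xi\in\mathcal C^*$.*

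*Proof.* By the normal form in $\mathfrak s$, the element $\xi$ belongs to a sum $(v,h,\xi)$ of $s$ commuting triples. It has rank one exactly if $s=1$. This $\mathfrak{sl}_2$ acts on $H^+\oplus\mathfrak l^{0,-1}$ with $(\operatorname{ad}\xi)^2=0$. So the rank of $\operatorname{ad}\xi:H^+\to\mathfrak l^{0,-1}$, which is the rank of $\Lambda_\xi$, equals the trace of $h$ on $H^+$. By additivity this trace is $s\ell$. ∎

Fix a triple and put $\theta=\delta-h$. It vanishes on $K^\pm$. On $H^\pm$ it has eigenvalues in $\{0,1\}$ and an $\ell$-dimensional kernel $H_v^\pm$. On $N$ it is nonnegative with kernel $\mathbb Cv$, since $v$ belongs to a long root. Therefore $\Pi=\lim_{s\to\infty}\exp(-s\theta)$ projects $E^\pm$ onto
$$E_v^\pm=K^\pm\oplus H_v^\pm\oplus\mathbb Cv.$$
Moreover $\varrho(\Pi x,\Pi y)=\Pi\varrho(x,y)$.

**3.5 Lemma.** (i) *The spaces $bE_v^\pm$, $b\in B$, span $E^\pm$, and the maps $\Pi b$ have no common kernel.*

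(ii) *The $E_v^\pm$ are the charts of an incidence $\mathcal O_v$ of codimension one with the same $\kappa,\ell$. Its defining function is the restriction of $\varrho$.*

(iii) *The mixed Hessian $\partial_x\partial_y(\xi\circ\varrho)$ has rank $\ell$ everywhere.*

*Proof.* On $\mathfrak l^1$ the projection $\Pi$ has image $[v,\mathfrak l^{-1}]$ and kernel $\ker\operatorname{ad}\xi$. By Lemma 3.3 and invariance of the Killing form, $[N,\mathfrak l^{-1}]=\mathfrak l^1$, and no nonzero element of $\mathfrak l^1$ commutes with $N^*$. Irreducibility of $N$ now gives (i).

Let $\mathfrak c$ be the simple ideal containing $v$ in the centralizer of $\theta$. It contains $h$, hence $H_v^\pm$. An element of $K^+$ in the complementary ideal commutes with $H_v^-$ and with $B$. By (i) it commutes with $H^-$, so it is zero. Thus $K^+\subset\mathfrak c$, and likewise $K^-\subset\mathfrak c$. The two induced gradings of $\mathfrak c$ give (ii).

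For (iii) we may pass to $\mathcal O_v$ by means of $\Pi$. There the Hessian does not depend on $w,\omega$. At points of $\mathcal O_v$ it represents the Levi form, which has rank $\ell$ by homogeneity. ∎

We call $\mathcal O_v$ a *core* of $\mathcal O$. By the identity theorem, it suffices in (i) to take $b$ near $1$ in a real form of $B$.

**3.6 Definition.** A *simple orbit* is an orbit $S$, neither open nor totally real, of a simple real form $G$ of $L=\mathrm{Aut}(Z)^0$ in a compact Hermitian symmetric space $Z$.

Let $\sigma$ be the conjugation of $\mathfrak l$ fixing $\mathfrak g$. Put $X^+=Z$ and $X^-=\overline Z$, with $L$ acting on $\overline Z$ through $\sigma$. Fix $o\in S$ and let $\mathcal O$ be the $L$-orbit of $(o,\bar o)$. If $Z$ is irreducible, $\mathcal O$ is an incidence. Otherwise it is a product of two incidences exchanged by conjugation, and we use the above notation for the direct sums.

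The isotropy algebra at $o$ contains a $\sigma$-stable Cartan subalgebra [22], so we may take $\delta^-=\sigma\delta^+$. This fixes the chart $E\subset Z$, in which $S$ has the local equation $\varrho(x,\sigma x)=0$. By Lemma 3.3, $S$ is minimal and finitely nondegenerate, as is known from [8], [2].

The Levi form of $S$ is $\Lambda(z)=[\sigma z,z]/2i$, with values in $N_{\mathbb R}=N\cap\mathfrak g$. Let $\kappa(S)$ be the dimension of the Levi kernel $K^+$. Let $\ell(S)$ be the least rank of a nontrivial complex linear combination of the components of the Levi form; by Lemma 3.4 it is the number $\ell$ of each factor. Call $S$ *pseudoconvex* if some nontrivial real combination is semidefinite.

## 4. Morphisms of incidences

In this section $\mathcal O,\mathcal O'$ are incidences with $\kappa'\le\kappa$ and $\ell'\le\ell$.

A *morphism* is a pair $f=(f^+,f^-)$ of holomorphic maps into $X'^+$ and $X'^-$ whose product is defined near a point of $\mathcal O$ and sends $\mathcal O$ into $\mathcal O'$. It is *null* if the product sends a full neighbourhood into $\mathcal O'$. It is *transversal* at a point if the induced map $T$ of normal spaces is not zero. When $f$ respects base points, we have
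$$\varrho'(f^+(x),f^-(y))=T(x,y)\,\varrho(x,y),\qquad T(0,0)=T.\tag{4.1}$$

**4.2 Lemma.** *Let $\mathcal O'$ have codimension one and let $(x,y)\in\mathcal O$. If the covector $\eta$ at $f^+(x)$ annihilates the Segre variety of $f^-(y)$, then $\eta\circ df^+_x$ is zero or has rank one.*

*Proof.* We may work at the base points, so that $\eta\in N'^*$. The first derivatives of (4.1) show that $df^\pm$ respects the spaces $K^\pm\oplus H^\pm$ and that $\xi=\eta\circ df^+=\eta\circ T$ lies in $N^*$. The mixed second derivatives show that $\Lambda_\xi$ is a pull-back of $\Lambda'_\eta$. Its rank is therefore at most $\ell$, and Lemma 3.4 applies. ∎

**4.3 Lemma.** *A morphism that is not null is transversal at generic points. This also holds if the source is a product of incidences with the same $\ell$.*

*Proof.* For some triple of the target, $R=\xi'\circ\varrho'(f^+,f^-)$ is not identically zero. By Lemma 3.5 its mixed Hessian has rank at most $\ell'$ everywhere.

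Let $k\ge1$ be the vanishing order of $R$ along $\mathcal O$, and move a generic point of $\mathcal O$ to the origin. For $t=\tau=0$ we then have
$$\lim_{\varepsilon\to0}\varepsilon^{-2k}R(\varepsilon z,\varepsilon^2w,\varepsilon\zeta,\varepsilon^2\omega)=p(w-\omega-[\zeta,z])$$
with a form $p\ne0$ of degree $k$. The rank bound passes to the limit. At $z=\zeta=\omega=0$ and generic $w$ it reads
$$\operatorname{rank}\Lambda_{dp(w)}+\operatorname{rank}p''(w)\le\ell'.$$
The first term is at least $\ell$. Hence $p''=0$, that is, $k=1$. ∎

**4.4 Proposition.** *Let $\mathcal O,\mathcal O'$ have codimension one and let $f$ be transversal at some point. Then $\kappa=\kappa'$, $\ell=\ell'$, and the $f^\pm$ extend to biholomorphic maps $X^\pm\to X'^\pm$ carrying $\mathcal O$ onto $\mathcal O'$. Each of these two maps determines the other.*

*Proof.* Work at the base points. Since $T\ne0$, the equation $\varrho'(x',f^-(y))=0$ can be solved as $\omega=\Psi(x',\tau,\zeta)$. Thus $w-\Phi=\Psi(f^+(x),\tau,\zeta)$. By (3.2), every vector in the kernel of $df^+_0$ satisfies the hypothesis of Lemma 3.3(ii). So $f^+$, and likewise $f^-$, is an immersion. As $\dim X^\pm=\kappa+\ell+1$, the invariants agree and both maps are locally biholomorphic.

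Now regard $\mathcal O\subset X^+\times\overline{X^-}$ as a simple orbit of the real form $L$ of $L\times\overline L$, and treat $\mathcal O'$ in the same way. Then $f^+\times f^-$ is a local CR-equivalence, and (F) gives the extension.

Finally, the stabilizer of the Segre variety of $y$ is a proper subgroup containing the maximal parabolic subgroup $L_y$. So it equals $L_y$, and $y$ is determined by its Segre variety. This proves the last claim. ∎

For arbitrary codimensions, let $f$ respect the base points and be transversal there. Choose triples with $\xi'(Tv)\ne0$. For $l\in L$ and $l'\in L'$ near $1$, the maps
$$F^\pm_{l,l'}=\Pi'\circ l'\circ f^\pm\circ l\,\big|_{E_v^\pm}\tag{4.5}$$
form a transversal morphism of cores. By Proposition 4.4 they are biholomorphic.

**4.6 Lemma.** *Let $(f^+,f^-_s)$ be a holomorphic family of morphisms with fixed first component, transversal for $s=0$. Then $f_s^-=f_0^-$ for small $s$. The same holds with the signs exchanged.*

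*Proof.* By Proposition 4.4, the maps $F^-_{l,l'}$ formed with $f_s^-$ do not depend on $s$. Evaluate them at $0$. The points $l(0)$ fill a neighbourhood of $0$, and the maps $\Pi'l'$ with $l'\in B'$ have no common kernel. ∎

**4.7 Proposition.** *Let $f$ respect the base points and be transversal there. Then $f^+=A\circ\exp(a)$ for a unique linear map $A:E\to E'$ and a unique $a\in E^*$. Moreover,*
$$\exp(a')\circ A=A\circ\exp(A^*a')\qquad\text{for all }a'\in E'^*.\tag{4.8}$$

*Proof.* Let $f^+=\sum f_k$ be the homogeneous expansion and put $A=f_1$. For $l\in L_0$ and $l'\in L'_0$ near $1$, the elements $u=lv$ and $\eta=\xi'\circ l'$ fill connected open subsets of $\mathcal C$ and $\mathcal C'^*$, and $\eta(Au)\ne0$. These $\eta$ span $E'^*$.

*Step 1: the map on lines.* The biholomorphic map $F^+_{l,l'}$ fixes the origin. So (2.2) gives
$$\eta(f^+(su))=\frac{s\,\eta(Au)}{1-\alpha s},\qquad\alpha=\frac{\eta(f_2(u))}{\eta(Au)}.$$
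For fixed $u$, the map $s\mapsto f^+(su)$ is therefore rational. It has finitely many poles, so $\alpha$ takes finitely many values as $\eta$ varies. By continuity, $\alpha$ does not depend on $\eta$. Hence
$$f_k(u)=\alpha(u)^{k-1}Au\qquad(k\ge1),$$
where $\alpha$ is a rational function of degree one on $\mathcal C$. These identities persist on the connected manifold $\mathcal C$.

A pole of $\alpha$ along a divisor would give a pole of $f_k$ for large $k$. So $\alpha$ is a holomorphic section of the hyperplane bundle on $\mathbb P(\mathcal C)$. By the Borel–Weil theorem it is the restriction of some $a\in E^*$. Consequently $f^+\circ\exp(-a)=A$ on $\mathcal C$.

*Step 2: the differential of $\eta\circ f^+$ has rank one at every $x$ near $0$.* Write $x=l(0)$ with $l\in L$ near $1$. Let $w'$ be the last coordinate of $F^+_{l,l'}(0)$. By (3.2), the Segre variety of $y'=(0,0,w')$ in the target core is the level set of $\xi'$ through $F^+_{l,l'}(0)$.

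The map $F^-_{l,l'}$ is close to $F^-_{1,1}$, so $y'=F^-_{l,l'}(y_1)$ for a small $y_1$. Proposition 4.4 gives $(0,y_1)\in\mathcal O_v$, and hence $(x,ly_1)\in\mathcal O$. Now apply Lemma 4.2 at this point to the morphism $\Pi'l'f$ and the covector $\xi'$.

*Step 3: linearity.* Put $\varphi=\eta\circ f^+\circ\exp(-a)$ and $\beta=\eta\circ A$. By Step 2, $d\varphi$ takes values in $\mathcal C^*$. Suppose $\varphi\ne\beta$, and let $\varphi_k$ be the lowest homogeneous term of $\varphi-\beta$. Then $d\varphi_k$ takes values in $T_\beta\mathcal C^*=[\mathfrak l_0,\beta]$. So $\varphi_k$ is invariant under translation by $W=\{x\in E:[x,\beta]=0\}$. By Step 1 it vanishes on $\mathcal C$, and therefore on $\mathcal C+W$.

Complete $\beta$ to an $\mathfrak{sl}_2$-triple with $u\in\mathcal C$. The decomposition $\mathfrak l=[u,\mathfrak l]\oplus\ker\operatorname{ad}\beta$ gives $E=T_u\mathcal C\oplus W$. Thus $\mathcal C+W$ has interior points and $\varphi_k=0$, a contradiction. Since the $\eta$ span $E'^*$, we get $f^+=A\circ\exp(a)$. Uniqueness follows from $f_2(u)=a(u)Au$ on $\mathcal C$.

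The argument uses only the maps (4.5), so it also applies to $\exp(a')\circ f$ for small $a'$. This gives $\exp(a')A=A\exp(b)$ for some $b\in E^*$. In second order, $\frac12[Au,[Au,a']]=b(u)Au$ on $\mathcal C$. Hence $Au$ is zero or has rank one, and $b=A^*a'$. ∎

## 5. CR-maps between real form orbits

**5.1 Theorem.** *Let $S\subset Z$ and $S'\subset Z'$ be simple orbits, with $Z,Z'$ both irreducible or both reducible, and suppose*
$$\kappa(S')\le\kappa(S),\qquad\ell(S')\le\ell(S).$$
*Let $f:U\to S'$ be a continuous CR-map on a domain $U\subset S$ that is not null. In case $S$ is pseudoconvex and $S'$ is not, assume that $f$ is real-analytic.*

*Then both inequalities are equalities, $f$ is real-analytic, and $f$ is the restriction of a rational map*
$$g'\circ A\circ g,\qquad g\in G,\quad g'\in G',\quad A:E\to E'\ \text{linear}.$$
*The map $A$ satisfies (4.8). If $S$ and $S'$ are hypersurfaces, $f$ extends to a biholomorphic map $Z\to Z'$.*

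The hypotheses on the two orbits hold whenever $S'=S$. This gives the statement in the introduction. The reduction to real-analytic maps is postponed to the next section.

*Proof for real-analytic $f$.* Consider the morphism $(f^+,f^-)=(f,\bar f)$, which is not null. Since $S$ is maximally totally real in $\mathcal O$, Lemma 4.3 provides a point of $U$ at which it is transversal. Using $G$ and $G'$, we move this point and its image to the base points.

Suppose first that $Z,Z'$ are reducible. The components $f_j:\mathcal O_1\times\mathcal O_2\to\mathcal O'_j$ are conjugate, so both are transversal. Number the source factors so that $f_1$ is transversal along $\mathcal O_1$. By Lemma 4.6, $f_1^-(\cdot,y_2)$ is constant as $y_2$ moves in a Segre variety of $\mathcal O_2$. The tangent spaces of the Segre varieties through $y_2$ span the tangent space there, because the isotropy representation is irreducible. So $f_1^-$ does not depend on the second factor, and the same holds for $f_1^+$. By conjugation, $f$ is a product of two transversal morphisms.

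In both cases Section 4 now applies to each factor. The invariants agree, $f=A\circ\exp(a)$, and the claim on hypersurfaces follows. It remains to remove $a$ by a real transformation.

Let the vector fields $\eta\in\mathfrak l$ and $\eta'\in\mathfrak l'$ be $f^+$-related. Lemma 4.6, applied to $\exp(-s\eta')\circ f\circ\exp(s\eta)$, shows that they are also $f^-$-related. Conjugating, we obtain
$$\eta,\eta'\ \text{are }f\text{-related}\ \Longrightarrow\ \sigma\eta,\sigma'\eta'\ \text{are }f\text{-related}.\tag{5.2}$$

The fields $\delta^+-a$ and $\delta'^+$ are $f^+$-related, hence $f^-$-related. Evaluation at the base point of $X^-$ shows that $df^-$ kills the $K^-$-component of $a$. But $df^-$ is injective on $K^-$ by (4.5). So $a\in\mathfrak l^{-1}\oplus\mathfrak l^{-2}$.

By (5.2), the real field $\delta-a-\sigma a$ is $f$-related to $\delta'$. Since $\operatorname{ad}\delta$ is invertible on the nilpotent algebra $\mathfrak g\cap(\mathfrak l^{-1}\oplus\mathfrak l^{-2})$, this field equals $\mathrm{Ad}(g)\delta$ for some $g$ in the corresponding group. This $g$ fixes the base point, and $f\circ g$ intertwines the flows of $\delta$ and $\delta'$. As before, $f\circ g=\tilde A\circ\exp(\tilde a)$ with $\tilde a\in\mathfrak l^{-1}\oplus\mathfrak l^{-2}$. Uniqueness in Proposition 4.7 gives $[\delta,\tilde a]=0$. Hence $\tilde a=0$. ∎

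## 6. Continuous CR-maps

If $S$ is not pseudoconvex, then $f$ is real-analytic by (B). So let $S$ and $S'$ both be pseudoconvex, with $\kappa'\le\kappa$ and $\ell'\le\ell$.

**6.1 Lemma.** *The space $Z$ is irreducible, and there is a triple in $\mathfrak g$ with $\xi\circ\Lambda\ge0$.*

*Proof.* The closed convex cone $\mathcal K=\{\xi\in N^*\cap\mathfrak g:\xi\circ\Lambda\ge0\}$ is nonzero. By Lemma 3.3 it contains no line. If $Z$ were reducible, with $\delta_1^+$ the first component of $\delta^+$, then $\exp(\pi i\delta_1^++\sigma(\pi i\delta_1^+))\in G$ would preserve $\mathcal K$ and act on it as $-1$. This is impossible.

The rest is Vinberg's argument [21]. The real form $B_{\mathbb R}$ of $B$ preserves $\mathcal K$, so $\mathcal K$ spans $N^*$. Let $W\subset N^*$ be the highest weight space of a maximal split torus in $B_{\mathbb R}$. The compact part of the centralizer of this torus acts irreducibly on $W$.

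Taking rescaled limits along the torus gives a nonzero element of $\mathcal K\cap W$. Its average over the compact group is nonzero, since $\mathcal K$ contains no line. So $\dim W=1$, and $W$ is the root space of a real long root. ∎

With such triples, the cores are complexifications of pseudoconvex hypersurface orbits $S_v$ and $S'_{v'}$. Near the origin, $\Pi$ maps $S$ onto $S_v$.

Every point of $S$ near $0$ is uniquely of the form $\exp(\mu)(t,0,0)$ with $\mu\in\mathfrak n\cap\mathfrak g$. The level sets of $\mu$ are complex manifolds, the *leaves* of the Levi foliation. The function $\mu$ commutes with $B_{\mathbb R}$ and with $\Pi$.

**6.2 Proposition.** *Let $S,S'$ be hypersurfaces. Then a continuous CR-map $f:U\to S'$ either maps into a leaf or extends to a biholomorphic map $Z\to Z'$.*

*Proof.* By (A) it suffices to argue near one point, so let $f(0)=0$. Write $S$ as
$$r=\operatorname{Im}w-\phi_t(z)=0,$$
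where $\phi_t$ is a positive definite real quadratic form for small $t$. The function $-r$ is plurisubharmonic, with complex Hessian of rank $\ell$. The group $\exp(\mathfrak n\cap\mathfrak g)$ preserves $t$ and $r$. The same applies to $S'$.

By (B), $f$ has a holomorphic extension $F$ to $D=\{|t|<\varepsilon_0,\ |w|<\varepsilon_0,\ r>0\}$ that is continuous on $\overline D$. The function $u=r'\circ F$ is plurisuperharmonic and vanishes on $S$. Its complex Hessian has rank at most $\ell'$.

*Step 1: comparison of $u$ with $r$.* The slices of $D$ with $t,w$ fixed are ellipsoids in $\mathbb C^\ell$ with boundary in $S$. Hence $u\ge0$. If $u\equiv0$, then $dF$ takes values in the Levi kernel, and $f$ maps into a leaf.

Otherwise $u>0$ on $D$. This forces $\ell'=\ell$. Indeed, for $\ell'<\ell$ no function $u+c|z|^2$ with $c>0$ could have an interior maximum on an ellipsoid, which would give $u\le0$. We claim that near $0$
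$$cr\le u\le Cr\tag{6.3}$$
with positive constants. The lower bound is the Hopf lemma.

For the upper bound, choose a smooth function $\chi(w)\ge0$ that vanishes near $0$ and exceeds $\max u$ for $|w|=\varepsilon_0$. For large $C$, the function $\psi=C(r-r^2)+\chi$ has negative definite complex Hessian on all slices with $t$ fixed. These slices have dimension $\ell+1$, so the Hessian of $u$ is degenerate on them. Hence $u-\psi$ has no interior maximum there. Since $u\le\psi$ on the boundary of each slice, $u\le\psi$ throughout. This proves (6.3).

*Step 2: scaling.* For $x\in D$ near $0$ put $\varepsilon=r(x)$. Write
$$x=n(t_x,0,i\varepsilon),\qquad F(x)=n'(t'_x,0,iu(x))$$
with $n\in\exp(\mathfrak n\cap\mathfrak g)$ and $n'\in\exp(\mathfrak n'\cap\mathfrak g')$. With $\Delta(t,z,w)=(t,\sqrt\varepsilon z,\varepsilon w)$ define
$$F_x=\Delta^{-1}n'^{-1}F\,n\,\Delta.$$
Let $x$ tend along a sequence to a point of $S$ near $0$. The domains of the $F_x$ exhaust a set $\{|t|<\varepsilon_1,\ r>0\}$, and (6.3) holds for $r'\circ F_x$.

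By continuity of $F$, the $t'$-components converge to a function of $t$ alone. The other components take values in a fixed Siegel half space $\{\operatorname{Im}w'>c_0|z'|^2\}$, and at $(t_x,0,i)$ they stay in a compact subset of it. So a subsequence converges to a holomorphic map $F_\infty$ with $cr\le r'\circ F_\infty\le Cr$.

Fix $t$. A linear change of $z$ and a quadratic shift of $w$ bring $r$ to the form $\operatorname{Im}w-|z|^2$, and similarly in the target. Then $F_\infty(t,\cdot)=(z',w')$ is a self-map of the Siegel half space. It does not increase the Kobayashi metric
$$\frac{|dz|^2}{r}+\frac{|dw-2i\bar z\,dz|^2}{4r^2}.$$
Therefore $|\partial_wz'|^2\le C/r$ and $|\partial_ww'-2i\bar z'\partial_wz'|\le C$. Integration in $\operatorname{Im}w$ shows that the map is continuous up to the finite boundary. Its boundary values form a nonconstant CR-map of spheres, so it is an automorphism by (D). It fixes infinity because $r'\circ F_\infty\ge cr$, and so it is affine.

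In the original coordinates, $F_\infty$ is thus a polynomial of degree at most two in $(z,w)$, with coefficients holomorphic in $t$. It maps $S$ into $S'$ and sends $\partial_w$ to a positive multiple of $\partial_{w'}$. By Proposition 4.4 it is biholomorphic. The sequence was arbitrary, so $dF$ is invertible on $D$ near $0$.

*Step 3: vector fields.* For $\eta\in\mathfrak g'$ let $Y=(dF)^{-1}(\eta\circ F)$, a holomorphic vector field on $D$ near $0$. We have
$$dF_x\big(\varepsilon\Delta^{-1}dn^{-1}Y(x)\big)=\varepsilon\Delta^{-1}dn'^{-1}\eta(F(x)),$$
with $dF_x$ taken at $(t_x,0,i)$. Since $\eta$ is tangent to $S'$, the right side is bounded and its cluster values are real multiples of $\partial_{w'}$. By Step 2, $\varepsilon\Delta^{-1}dn^{-1}Y(x)$ is bounded and its cluster values are real multiples of $\partial_w$. This gives
$$Y=O(1/r),\qquad dr(Y)\to0\quad\text{as }r\to0,$$
uniformly near $0$.

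Let $Y_1$ be the convolution of $Y$ in $\operatorname{Re}w$ with a real test function of small support. All $w$-derivatives of $Y_1$ are $O(1/r)$. By Cauchy's estimates, $\partial^\gamma\partial_w^kY_1=O(r^{-1-|\gamma|})$ for every multi-index $\gamma$ and every $k$. Integrating $|\gamma|+2$ times in $\operatorname{Im}w$ shows that all derivatives of $Y_1$ are bounded. So $Y_1$ is smooth up to $S$. It is tangent to $S$, because $r$ is invariant under real translations of $w$.

By (C) and (F), the local flow of $Y_1$ consists of elements of $\mathrm{Aut}(Z)$. They depend smoothly on time, since evaluation at finitely many suitable points of $S$ embeds this algebraic group into a power of $Z$. Thus $Y_1\in\mathfrak l$. Passing to the limit gives $Y\in\mathfrak l$.

Pull-back by $F$ is therefore a homomorphism $\mathfrak l'\to\mathfrak l$. It makes the universal cover of $L'$ act on $Z$, with the same isotropy algebra at $x\in D$ as at $F(x)\in Z'$. This algebra is parabolic, so the orbit of $x$ is isomorphic to $Z'$. It is compact and open, hence equal to $Z$. The resulting biholomorphic map extends $F$. ∎

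**6.4 Lemma.** *Let $F_j:Z\to Z'$ be biholomorphic maps with $F_j(S)=S'$ that converge uniformly on a neighbourhood of $o$ in $S$. Then a subsequence converges uniformly on a neighbourhood of $o$ in $Z$.*

*Proof.* By (F) we may assume $F_j\in G$. Use the Cartan decomposition of $G$ and pass to a subsequence for which the compact factors converge. After moving $o$, this reduces the claim to $F_j$ in a fixed split torus.

Embed $Z$ equivariantly in a projective space that it spans. The $F_j$ are simultaneously diagonal, and after normalization a subsequence converges to a diagonal matrix $J\ne0$. The points of $S$ outside $\mathbb P(\ker J)$ are dense, and their limits lie in $\mathbb P(\operatorname{im}J)$. By continuity, so does $\lim F_j(o)$. The set $\mathbb P(\ker J)$ is closed, invariant and disjoint from $\mathbb P(\operatorname{im}J)$. Hence $o\notin\mathbb P(\ker J)$, and the claim follows. ∎

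**End of the proof of Theorem 5.1.** Move an arbitrary point of $U$ and its image to the origins. For $(g,g')$ near $(1,1)$ in $G\times G'$ consider
$$F_{g,g'}=\Pi'\circ g'\circ f\circ g$$
on a fixed connected neighbourhood of $0$ in $S_v$. These are CR-maps into $S'_{v'}$ by (A), and they depend continuously on $(g,g')$. By Proposition 6.2, each maps into a leaf or is biholomorphic. Call $(g,g')$ *good* in the second case. Goodness is an open condition.

*(a) If no pair near $(1,1)$ is good, then $f$ maps a neighbourhood of $0$ into a leaf.*

Take $g'\in B'_{\mathbb R}$. Lemma 3.5(i) shows that $\mu'\circ f$ is constant on each piece $g(S_v)$. So the function $g\mapsto\mu'(f(g(0)))$ is constant along the left-invariant fields in $\mathrm{Ad}(b)(\mathfrak c\cap\mathfrak g)$, for $b\in B_{\mathbb R}$ near $1$. Here $\mathfrak c$ is the Lie algebra of the core. Together with the isotropy algebra these fields span $\mathfrak g$, again by Lemma 3.5(i). So the function is constant.

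*(b) If the good pairs are dense near $(g_0,g_0')$, then $f$ is real-analytic near $g_0(0)$.*

Replace $f$ by $g_0'fg_0$; we shall not use $f(0)=0$. By Lemma 6.4, the maps $F_{g,g'}$ for good pairs close to $(1,1)$ are uniformly bounded on a fixed ball in $E_v$. By Montel's theorem, all nearby $F_{g,g'}$ extend to this ball with the same bound. Lemma 3.5(i) then gives uniformly bounded extensions of the maps $f\circ g|_{S_v}$.

Choose $b_j\in B_{\mathbb R}$ near $1$ such that the $v_j=b_jv$ form a basis of $N_{\mathbb R}$. The centralizer of $N$ in $G$ is locally transitive on $S$ at $0$. If $g$ lies in it and $g(0)=x$, then $gb_j(sv)=x+sv_j$. So $s\mapsto f(x+sv_j)$ extends to a fixed disc with a fixed bound, for all $x\in S$ near $0$.

By (E), $s\mapsto f(x+s)$ extends from $N_{\mathbb R}$ to a fixed ball in $N$. The extension depends only on $x+s$ and is continuous by Montel's theorem. It is CR in $x$ for real $s$, hence for all $s$ by the identity theorem. So it is a holomorphic function of $x+s$. This proves (b).

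Since $f$ is not null, (a) yields a good pair at some point. By openness and (b), $f$ is real-analytic and transversal on a nonempty open set. There it agrees with a rational map $R=g'\circ A\circ g$ by Section 5.

Apply (A) to local equations of the closure of the graph of $R$. This shows that $f=R$ wherever $R$ is regular on $U$. Transversality is a Zariski open condition, so it holds on a dense subset of $U$.

Now consider any point of $U$. If $f$ is regular and transversal at $g(0)$, then $(gb,b'g')$ is good for suitable $b\in B_{\mathbb R}$, $b'\in B'_{\mathbb R}$ arbitrarily close to $1$, by irreducibility of $N$ and $N'$. So the good pairs are dense. By (b), $f$ is real-analytic on all of $U$. ∎

## 7. Tube manifolds and examples

We use the notation of [13] and the Jordan theory of [7]. Let $V=\mathcal H_m(\mathbb K_n)$ and $V'=\mathcal H_{m'}(\mathbb K_n)$ be simple formally real Jordan algebras, and let $P$ denote the quadratic representation. Fix $p,q\ge0$ with $0<k=p+q<\min(m,m')$. Let $M,M'$ be the tubes over the cones of elements with $p$ positive and $q$ negative eigenvalues. They are the affine parts of simple orbits of the connected automorphism groups $G,G'$ of the two tube domains.

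The Levi form computed in [13, §5] gives
$$\kappa=k+n\binom k2,\qquad \ell=nk,$$
and shows that $M$ is pseudoconvex exactly if $pq=0$. None of this depends on $m$, so Theorem 5.1 applies. Let $P_s$ be the map that takes the upper left $s\times s$-block of a matrix, and regard $\mathcal H_s(\mathbb K_n)$ as a subalgebra of $V'$.

**7.1 Theorem.** *Every non-null continuous CR-map from a domain in $M$ into $M'$ has the form*
$$g'\circ(\pm\varphi)\circ P_s\circ g,\qquad k<s\le\min(m,m'),$$
*with $g\in G$, $g'\in G'$ and a Jordan automorphism $\varphi$ of $\mathcal H_s(\mathbb K_n)$. The minus sign occurs only if $p=q$. Conversely, every such map is a non-null CR-map from a dense open subset of $M$ into $M'$.*

*Proof.* By Theorem 5.1 the map $f$ is rational. Two charts centred at the same point differ by a linear map and some $\exp(a)$. So (4.8) shows that, in tube coordinates and at a generic point $x_1$,
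$$f(x_1+x)=f(x_1)+A\exp(a)(x)\tag{7.2}$$
with a linear map $A\ne0$ that again satisfies (4.8).

The involution $\iota(z)=-z^*$ has fixed set $iV$ and induces $\sigma$. By (5.2), $f$-related fields are also related by $\tilde f=\iota'f\iota$. By (7.2), the Euler field centred at $f(x_1)$ is related to a field vanishing at $x_1$. It therefore vanishes at $\tilde f(x_1)$, and so $\tilde f=f$.

Choose $x_1\in iV$ generic. Then $f(x_1)\in iV'$, and uniqueness in (7.2) gives $\exp(a)\in G$ and $A(V)\subset V'$. So we may assume $f=A$.

Identity (4.8) now reads $P(Ax)=AP(x)A^*$, with the adjoint taken for the trace forms. By transposition, $P(A^*y)=A^*P(y)A$. Thus the images of $A^*$ and $A$ are inner ideals. Each inner ideal is the Peirce $1$-space of the support idempotent of any of its elements of maximal rank. Hence $A=A_1P(c)$, where $c,c'$ are idempotents and $A_1:V_1(c)\to V'_1(c')$ is a bijection satisfying the same identity.

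The map $A_1$ preserves the elements of rank one. These form two connected sets, which generate the closed positive cone and its negative. So $A_1$ or $-A_1$ maps the positive cone onto the positive cone. After composing with a suitable $P(b)\in G'$, it maps $c$ to $c'$. The identity then shows that it is orthogonal and preserves squares, so it is a Jordan isomorphism. Idempotents of the same rank $s$ are conjugate under $\mathrm{Aut}(V)^0$, which gives the stated form.

The projection $P(c)$ is a limit of linear maps in $G$. So it increases neither the number of positive nor the number of negative eigenvalues. This gives the restriction on the sign. Clearly $s\ge k$, and for $s\ge k$ the generic image has signature $(p,q)$. For $s=k$ a whole neighbourhood is mapped into $M'$, so the map is null. For $s>k$ this does not happen. ∎

We close with examples showing the limits of Theorem 5.1.

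**7.3 Example.** The map $(z_1^2,\sqrt2z_1z_2,z_2^2)$ sends the sphere $S^3$ into $S^5$ and is neither null nor linear fractional. Here $\kappa'=\kappa$ and $\ell'=\ell+1$. Its graph gives a non-null self-map of $S^3\times S^5$ that cannot be linearized. So $G$ has to be simple.

**7.4 Example.** For $n\ge2$, the irrational map $z\mapsto\big(z,1-\sqrt{1-\sum z_j^2}\big)$ of [23] pulls back the function $1-|Z|^2+\frac14|\sum Z_j^2|^2$ to $1-|z|^2$. It therefore maps a piece of the sphere in $\mathbb C^n$ transversally into the smooth boundary of the Lie ball in $\mathbb C^{n+1}$. Here $\ell'=\ell$ and $\kappa'=\kappa+1$.

**7.5 Example.** Let $Z$ be the manifold of isotropic $2$-planes in $\mathbb C^{10}$ for a real symplectic form $\omega$. This flag manifold has second Betti number one and is not symmetric. The real symplectic group has the orbit
$$S=\{x\in Z:\dim(x\cap\bar x)=1,\ \omega(x,\bar x)=0\},$$
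which is minimal and finitely nondegenerate by [8].

Choose a real projection onto a real isotropic $4$-space $W$, and a point $x_0\in S$ with $x_0\subset W_{\mathbb C}$. For $x$ near $x_0$, let $b(x)\in\bigwedge^2W_{\mathbb C}$ be a Plücker vector of the projection of $x$, depending rationally on $x$. The Hermitian form $b\wedge\bar b$ has signature $(3,3)$. It vanishes for $x\in S$, but not for all $x$ near $x_0$.

Take a real vector $e\ne0$ and a real symplectic $8$-space $W'\subset e^\perp$. The form $i\omega(u,\bar u)$ has signature $(4,4)$ on $W'_{\mathbb C}$. Identify this space isometrically with $\bigwedge^2W_{\mathbb C}\oplus\mathbb C^{1,1}$. For an arbitrary holomorphic function $\psi$ put $u=(b,\psi,\psi)$, and choose the identification so that the line $\mathbb Cu(x_0)$ is not real. Then
$$f(x)=\mathbb Ce+\mathbb Cu(x)$$
lies in $S$ exactly if $b\wedge\bar b=0$. So $f$ is a non-null local CR-map of $S$ into itself, and it is transcendental whenever $\psi$ is.
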